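\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\cells}{\operatorname{cells}}
\newcommand{\last}{\operatorname{end}}
\newcommand{\nxt}{\operatorname{next}}

\title{An Elementary Proof of Supercritical\\ Space-Width Trade-offs for Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkholz and Nordstr\"om proved that some CNF formulas over $n$ variables
have resolution refutations of width~$\ell$, while all their refutations
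of width $o(\ell\log n)$ need clause space $n^{\Omega(\ell)}$. We give a
short proof of this theorem from first principles. It uses no expander
graphs, probabilistic method or XOR substitution, and it invokes no earlier
space or pebbling lower bound. The formulas are explicit: they say that a
small linked list follows a never-ending path in a large finite grid. Once
$\ell$ exceeds a constant, the lower bound also extends to refutations of
width up to about $\sqrt{n}/4$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Proof complexity asks what resources are needed to certify that a formula
in conjunctive normal form (CNF) has no satisfying assignment. The length
of the certificate is the classical resource, but one can also measure how
large its individual lines are and how much memory it takes to check. This
paper concerns the conflict between these last two measures in resolution.

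\subsection{Resolution Length, Width, and Space}

A resolution refutation derives new clauses from those of a formula until
it reaches the empty clause. Its \emph{length} counts the clauses derived,
and its \emph{width} is the number of literals in the largest of them.
Ben-Sasson and Wigderson~\cite{BW01} made width a central measure by
showing how to obtain length lower bounds from width lower bounds.

Esteban and Tor\'an~\cite{ET01} introduced \emph{(clause) space}, which
counts the clauses that have to be remembered at the same time, and proved
that space $n+O(1)$ suffices for every unsatisfiable formula over $n$
variables. For formulas with clauses of constant size, small space implies
small width by a theorem of Atserias and Dalmau~\cite{AD08}. The converse
fails, since Ben-Sasson and Nordstr\"om~\cite{BN08} found formulas over $N$
variables that have constant-width refutations but need space
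$\Omega(N/\log N)$.

\subsection{Resolution Trade-offs}

Ben-Sasson~\cite{Ben09} showed that width and space cannot in general be
minimized by one and the same refutation. In his examples, keeping one
measure constant forces the other to be almost linear. A trade-off is
called \emph{supercritical} if restricting one measure drives the other
above the value that would suffice for every formula without the
restriction. Such results were obtained for length versus space by Beame,
Beck, and Impagliazzo~\cite{BBI16}, and for width versus tree-like length
by Razborov~\cite{Raz16}. Berkholz and Nordstr\"om~\cite{BN16} adapted
Razborov's technique of \emph{hardness condensation} to prove a
supercritical trade-off between width and space.

Much of the later work concerns proof depth. Fleming, Pitassi, and
Robere~\cite{FPR22} proved supercritical trade-offs between size and depth,
and Buss and Thapen~\cite{BT26} obtained similar results by a simpler
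construction. Depth trade-offs that are supercritical even in terms of
formula size appear in~\cite{dRFJNP24,GMRS24}. A depth lower bound does
not by itself give a space lower bound, however, and we know of no proof of
the space-width trade-off other than the original one.

\subsection{Our Contribution}

We give a new and simpler proof of the main theorem of~\cite{BN16}.

\begin{theorem}[\cite{BN16}]
\label{thm:main}
Fix $\varepsilon>0$ and a non-decreasing function $\ell(n)$ with
$6\le\ell(n)\le n^{1/2-\varepsilon}$. There are CNF formulas $F_n$ over $n$
variables such that $F_n$ has a resolution refutation of width at most
$\ell(n)$, and every resolution refutation of $F_n$ of width
$o(\ell(n)\log n)$ has clause space $n^{\Omega(\ell(n))}$.
\end{theorem}

As in~\cite{BN16}, the constant in the exponent depends on $\varepsilon$.
Our argument yields the following more precise statement.

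\begin{theorem}
\label{thm:explicit}
Let $\varepsilon>0$ and $6\le\ell\le n^{1/2-\varepsilon}$. There is an
explicit CNF formula over $n$ variables that has a resolution refutation of
width at most $\ell$, and for which every refutation $\pi$ of width
$w\le\sqrt{n}/4-2$ has clause space
\begin{equation}
\label{eq:explicit}
  \Sp(\pi)\;\ge\;\frac{n^{\varepsilon\ell/32}}{7(w+1)^2}\enspace.
\end{equation}
\end{theorem}

For $\ell\ge 64/\varepsilon$ this bound is at least
$n^{\varepsilon\ell/64}$ over the whole range of~$w$, because the
denominator is at most~$n$.

\subsection{Techniques}

The proof in~\cite{BN16} takes the formulas of~\cite{BN08}, whose analysis
requires a lower bound for black-white pebbling and a substitution
theorem. It replaces their variables by overlapping parities, chosen
according to an unbalanced boundary expander that is obtained by the
probabilistic method. A closure lemma and a peeling lemma then allow
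a narrow refutation of the new formula to be translated, step by step, into
a refutation of the old one. This translation costs a factor $2^w$ in
space, which is why the width must stay below the order of $\ell\log n$.

We use none of these steps and work directly with a single formula. It
describes $m\approx\sqrt n/2$ memory cells, each holding a subset of $[m]$
and a pointer to a cell. The $k$-element subsets, for $k\approx\ell/3$,
serve as names for the vertices of a directed grid of size
$n^{\Omega(\ell)}$. The formula says that the first cell stores the source
of the grid, and that every cell storing a vertex points to a cell storing
a successor of that vertex.

A narrow clause mentions only a few cells. There is therefore always a
spare cell in which to put the next vertex, and narrow reasoning cannot
expose the claim that the cells store a given long path. Whether a clause
is compatible with this claim depends on only a few rows and columns of the
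grid. We build a path that makes one turn after another, and show that each
turn adds a row or column on which the clauses in memory must depend at one
common moment.

Several of the ingredients have precedents. The formula is a variant of
the pebbling formulas of~\cite{BW01}. Representing many objects by short
conjunctions over a small pool of variables is close to the use of
or-ification and base-$d$ digits by Buss and Thapen~\cite{BT26}, and the
bracket formulas of~\cite{GMRS24} use pointers to get a depth trade-off
without a separate condensation step. Our legal states are a form of the
adversary strategies of~\cite{Pud00,AD08}. The final argument, with nested
time intervals, is in the spirit of Cook and Sethi's $\Omega(N^{1/4})$
lower bound for black-white pebbling of $N$-vertex pyramids~\cite{CS76};
the connection between that game and resolution is due to
Ben-Sasson~\cite{Ben09}. We do not rely on any result from these papers.

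\subsection{Organization of This Paper}

Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:main}
defines the formulas, refutes them in small width, and deduces both
theorems from a space lower bound, which is proved in
Section~\ref{sec:space}. Section~\ref{sec:conclusion} discusses what the
argument leaves open.

\section{Preliminaries}
\label{sec:prelims}

We write $[m]=\{1,\dots,m\}$. A \emph{clause} is a disjunction of literals
over distinct variables, viewed as a set, and its \emph{width} is its number
of literals. The empty clause is denoted by~$\bot$. A \emph{CNF formula} is
a conjunction of clauses, which are called its \emph{axioms}. The
\emph{resolution rule} infers $B\lor C$ from $B\lor x$ and
$C\lor\overline{x}$, and the \emph{weakening rule} infers $B\lor C$
from~$B$.

A \emph{resolution refutation} of $F$ is a sequence
$\pi=(\D_0,\dots,\D_\tau)$ of sets of clauses over the variables of~$F$,
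with $\D_0=\emptyset$ and $\bot\in\D_\tau$, in which each $\D_{t+1}$ arises
from $\D_t$ by adding an axiom, adding a clause inferred from clauses in
$\D_t$, or erasing clauses. The \emph{width} of $\pi$ is the maximum width
of its clauses, and its \emph{space} is $\Sp(\pi)=\max_t|\D_t|$. These are
the measures used in~\cite{BN16}. As usual, neither measure increases when
we eliminate weakening or restrict a refutation by a partial assignment.

\begin{observation}
\label{obs:complete}
If a set of clauses implies a clause $C$, and these clauses together with
$C$ mention at most $d$ variables, then $C$ can be derived from the set in
width at most~$d$.
\end{observation}

Indeed, each clause that contains $C$ and mentions all of these variables
is a weakening of a clause in the set, and the variables outside $C$ can be
resolved away one at a time.

\section{Proof of Main Theorem}
\label{sec:main}

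Fix integers $m\ge k\ge1$ and let
$h=\bigl\lfloor\binom{m}{k}^{1/2}\bigr\rfloor$. The \emph{grid} has vertex
set $[h]\times[h]$ and source $z=(1,1)$. The \emph{successors} of $(i,j)$
are those of $(i+1,j)$ and $(i,j+1)$ that belong to the grid. Name the
vertices by distinct $k$-element subsets of $[m]$, say the first $h^2$ in
lexicographic order. From now on we identify each vertex with its name.

\begin{definition}[The formula $F_{m,k}$]
There are $m$ \emph{cells}. Cell $r\in[m]$ owns the variables $x_{r,a}$ for
$a\in[m]$ and $y_{r,q}$ for $0\le q\le m$. We say that $r$ \emph{stores}
the vertex $v$ if $\bigwedge_{a\in v}x_{r,a}$ holds, and that $r$
\emph{points to} $q\in[m]$ if $y_{r,q-1}\land\overline{y}_{r,q}$ holds. The
axioms of $F_{m,k}$ are as follows.
\begin{itemize}
\item[(A1)] Cell $1$ stores the source: the unit clauses $x_{1,a}$ for
  $a\in z$.
\item[(A2)] Every cell points somewhere: the unit clauses $y_{r,0}$ and
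  $\overline{y}_{r,m}$ for $r\in[m]$.
\item[(A3)] If $r$ stores $v$ and points to $q$, then $q$ stores a
  successor of $v$. That is, for all cells $r,q$, every vertex $v$, and
  every choice of an element $a_u\in u$ for each successor $u$ of $v$, we
  include
  \[
    \bigvee_{a\in v}\overline{x}_{r,a}\;\lor\;\overline{y}_{r,q-1}\;\lor\;
    y_{r,q}\;\lor\bigvee_{u\text{ successor of }v}x_{q,a_u}\enspace,
  \]
  unless this disjunction is a tautology.
\end{itemize}
\end{definition}

\begin{lemma}[Width upper bound]
\label{lem:width}
The formula $F_{m,k}$ has a refutation of width at most $3k+2$.
\end{lemma}

\begin{proof}
Let $N_r(v)=\bigvee_{a\in v}\overline{x}_{r,a}$ be the clause saying that
$r$ does not store $v$. We derive $N_r(v)$ for all cells $r$, treating the
vertices $v=(i,j)$ in order of decreasing $i+j$. For each $q$, the axioms
(A3) for $r,q,v$ and the at most two clauses $N_q(u)$ for the successors
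$u$ of $v$ imply $N_r(v)\lor\overline{y}_{r,q-1}\lor y_{r,q}$. At most
$3k+2$ variables are involved, so Observation~\ref{obs:complete} applies.
Resolving $y_{r,0}$ with these clauses for $q=1,\dots,m$ in turn, and then
with $\overline{y}_{r,m}$, gives $N_r(v)$. Finally, $N_1(z)$ and (A1)
resolve to~$\bot$.
\end{proof}

The next lemma is proved in Section~\ref{sec:space}.

\begin{lemma}[Space lower bound]
\label{lem:space}
If $2w+3\le m$, then every refutation $\pi$ of $F_{m,k}$ of width at
most~$w$ satisfies $\Sp(\pi)\ge (m/k)^{k/4}\big/\bigl(7(w+1)^2\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}]
Put $m=\lfloor\sqrt n/2\rfloor$ and $k=\lfloor(\ell-2)/3\rfloor\ge1$. Then
$3k+2\le\ell<3k+5\le 8k$. Since $\sqrt n\ge\ell\ge6$, we have
$m\ge\sqrt n/2-1\ge\sqrt n/3$, and hence
$m/k\ge\sqrt n/\ell\ge n^{\varepsilon}$.

The formula $F_{m,k}$ has at most $m(2m+1)\le n$ variables. Bring the
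number up to exactly $n$ by adding unit clauses on fresh variables. This
does not affect lower bounds, since the fresh variables can be restricted
away. Lemma~\ref{lem:width} gives a refutation of width at most~$\ell$. If
$w\le\sqrt n/4-2$, then $2w+3\le m$, and
Lemma~\ref{lem:space} yields~\eqref{eq:explicit} because
$(m/k)^{k/4}\ge n^{\varepsilon\ell/32}$. This proves
Theorem~\ref{thm:explicit}.

For Theorem~\ref{thm:main}, let $\ell=\ell(n)$ and $w\le\ell\log n$. For
large $n$ we have $w\le n^{1/2-\varepsilon}\log n\le\sqrt n/4-2$, so
\eqref{eq:explicit} applies. The logarithm of its denominator is
$O(\log\ell+\log\log n)=o(\ell\log n)$, and so the space is
$n^{\Omega(\ell)}$.
\end{proof}

\section{The Space Lower Bound}
\label{sec:space}

Throughout this section $2w+3\le m$, and all clauses have width at
most~$w$. We write $\cells(C)$ for the set of cells that own a variable
of the clause~$C$, so $|\cells(C)|\le w$.

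A \emph{state} gives each cell $r$ a content $\cont(r)\subseteq[m]$ and a
pointer $\ptr(r)\in[m]$. We regard it as the truth assignment in which
$x_{r,a}$ is true exactly when $a\in\cont(r)$, and $y_{r,q}$ is true
exactly when $q<\ptr(r)$. Thus $r$ points to $\ptr(r)$ and to no other
cell. A \emph{path} $P$ is a directed path in the grid that starts at~$z$.
Its last vertex is $\last(P)$, and $\nxt_P(v)$ is the vertex that follows
$v$ on~$P$.

\begin{definition}[Acceptance]
Let $P$ be a path and $Q$ a set of cells. A state is \emph{$(P,Q)$-legal}
if
\begin{itemize}
\item[(L1)] $\cont(1)=z$, and every content is a vertex of $P$ or has fewer
  than $k$ elements;
\item[(L2)] whenever $r\in Q$ and $\cont(r)$ is a vertex $v\ne\last(P)$, we
  have $\cont(\ptr(r))=\nxt_P(v)$.
\end{itemize}
The path $P$ \emph{accepts} a clause $C$ if every $(P,\cells(C))$-legal
state satisfies $C$. It accepts a set of clauses if it accepts each member.
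\end{definition}

Note that a legal state remains legal when $Q$ is made smaller. The next
definition describes the part of the grid that matters for a clause.

\begin{definition}[Pinned and near vertices]
A clause $C$ \emph{pins} the vertex $v$ if $v=z$ or if
$v=\{a\mid\overline{x}_{r,a}\in C\}$ for some cell~$r$. A vertex is
\emph{near} $C$ if it can be reached in at most $w$ steps from a vertex
pinned by~$C$.
\end{definition}

\begin{lemma}
\label{lem:accept}
Every path $P$ has the following properties.
\begin{enumerate}
\item\label{it:bot} $P$ does not accept $\bot$.
\item\label{it:axiom} $P$ accepts every axiom that does not pin $\last(P)$.
\item\label{it:sound} If $P$ accepts the premises of an inference, then it
  accepts the conclusion.
\item\label{it:local} Suppose that the path $P'$ extends $P$, and that
  neither $\last(P)$ nor any added vertex is near $C$. Then $P'$ accepts
  $C$ if and only if $P$ does.
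\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part~\ref{it:bot}.} A state with $\cont(1)=z$ and all other contents
empty is $(P,\emptyset)$-legal.

\smallskip
\emph{Part~\ref{it:axiom}.} Every legal state satisfies (A1) and (A2). Let
$A$ be an axiom (A3) for $r,q,v$. It pins $v$, so we may assume
$v\ne\last(P)$. A $(P,\cells(A))$-legal state falsifying $A$ would have
$\ptr(r)=q$ and $v\subseteq\cont(r)$, and hence $\cont(r)=v$ by (L1). By
(L2), $\cont(q)$ would be a successor $u$ of $v$. But then the literal
$x_{q,a_u}$ of $A$ would be true.

\smallskip
\emph{Part~\ref{it:sound}.} Let $C$ be the conclusion and $Q=\cells(C)$.
There is a cell $r$ such that the premises mention only cells in
$Q\cup\{r\}$. Suppose that a $(P,Q)$-legal state falsifies $C$. We make it
$(P,Q\cup\{r\})$-legal without changing any cell in~$Q$. Nothing needs to
be done unless $r\notin Q$ and $\cont(r)$ is a vertex $v\ne\last(P)$. In
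that case, choose a cell $q$ outside $Q\cup\ptr(Q)\cup\{1,r\}$, a set of
size at most $2w+2<m$, and set $\cont(q):=\nxt_P(v)$ and $\ptr(r):=q$. This
establishes (L2) for $r$, and preserves both (L1) and (L2) for the cells
in~$Q$. The resulting state still falsifies $C$, so it falsifies a premise,
and $P$ does not accept that premise.

\smallskip
\emph{Part~\ref{it:local}.} Let $Q=\cells(C)$ and suppose that
$P^*\in\{P,P'\}$ does not accept $C$. Among the $(P^*,Q)$-legal states that
falsify $C$, take one that minimizes $\sum_r|\cont(r)|$. We show that every
vertex occurring as a content is near~$C$.

Suppose that $\cont(q)$ is a vertex $u$ that $C$ does not pin. Then
$q\ne1$, and since $C$ is false, $\{a\mid\overline{x}_{q,a}\in C\}$ is a
proper subset of~$u$. Shrinking $\cont(q)$ to this subset would keep $C$
false and preserve (L1), so by minimality it would violate (L2). Hence some
cell $r\in Q$ points to $q$ and has as its content the vertex preceding $u$
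on~$P^*$. If that vertex is not pinned either, repeat the argument
with~$r$. The cells of $Q$ found in this way are distinct, since their
contents are. After at most $|Q|\le w$ steps back along $P^*$ we therefore
reach a pinned vertex, and so $u$ is near~$C$.

It follows that every vertex occurring as a content lies on $P$ strictly
before $\last(P)$. There $\nxt_P$ and $\nxt_{P'}$ agree, so the state is
legal for both paths, and neither of them accepts~$C$.
\end{proof}

The rest of the proof uses only these four properties and the shape of
the grid.

\begin{proof}[Proof of Lemma~\ref{lem:space}]
Let $\pi=(\D_0,\dots,\D_\tau)$. A \emph{line} is a row or a column of the
grid. It is \emph{busy} at time $t$ if it contains a vertex near some
clause of $\D_t$, and \emph{free} at time $t$ otherwise. A clause pins at
most $w+1$ vertices, and the vertices reachable in at most $w$ steps from
any one of them meet at most $w+1$ rows and $w+1$ columns. So at any time
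the number of busy lines is at most
\[
  s=2(w+1)^2\,\Sp(\pi)\enspace.
\]

Assume for contradiction that $h>(s+1)(2s+1)$. For $p=1,\dots,s+1$ we
construct a path $P$ of at most $p(2s+1)$ steps, distinct lines
$\lambda_1,\dots,\lambda_p$ meeting $P$ with $\last(P)\in\lambda_p$, and
times $t<t'$ such that
\begin{itemize}
\item[(a)] $P$ accepts $\D_t$ but not $\D_{t'}$;
\item[(b)] $\lambda_p$ is free at times $t$ and $t'$;
\item[(c)] $\lambda_1,\dots,\lambda_{p-1}$ are busy at all times strictly
  between $t$ and $t'$.
\end{itemize}
For $p=1$, take $t=0$ and $t'=\tau$. One of the first $2s+1$ columns is
free at both times. Call it $\lambda_1$, and let $P$ follow the first row
until it meets $\lambda_1$. Condition (a) holds by
Lemma~\ref{lem:accept}(\ref{it:bot}). Now suppose that stage $p$ has been
reached.

\smallskip
\emph{Shrinking the interval.} List the times in $[t,t']$ at which
$\lambda_p$ is free. By (b) the list begins with $t$ and ends with $t'$, so
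two consecutive entries satisfy (a). Replace $t$ and $t'$ by these entries.
Conditions (a)--(c) still hold, and now $\lambda_p$ too is busy at all times
strictly between $t$ and~$t'$.

There is at least one such time. Otherwise $t'=t+1$, and this single step
adds a clause that $P$ does not accept. By
Lemma~\ref{lem:accept}(\ref{it:sound}) the clause is an axiom, and by
Lemma~\ref{lem:accept}(\ref{it:axiom}) it pins $\last(P)$. This makes
$\lambda_p$ busy at time~$t'$, contrary to (b). Thus all of
$\lambda_1,\dots,\lambda_p$ are busy at time $t+1$, and therefore $p\le s$.

\smallskip
\emph{Extending the path.} Consider the $2s+1$ vertices that follow
$\last(P)$ on $\lambda_p$. They exist because $(p+1)(2s+1)<h$. The $2s+1$
lines that cross $\lambda_p$ at these vertices do not meet $P$, and one of
them is free at both $t$ and~$t'$. Call it $\lambda_{p+1}$, and extend $P$
along $\lambda_p$ until it meets $\lambda_{p+1}$. The old end of $P$ and
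all added vertices lie on $\lambda_p$, so by (b) none of them is near a
clause of $\D_t\cup\D_{t'}$. Hence (a) is preserved by
Lemma~\ref{lem:accept}(\ref{it:local}), and we have reached stage $p+1$.

\smallskip
We thus arrive at stage $p=s+1$, where shrinking the interval gives the
contradiction $s+1\le s$. Consequently
\[
  \tfrac12(m/k)^{k/2}\;\le\;h\;\le\;(s+1)(2s+1)\;\le\;6s^2
  \;=\;24(w+1)^4\,\Sp(\pi)^2\enspace,
\]
where the first inequality uses $\binom mk\ge(m/k)^k$. The lemma follows
since $48<7^2$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have obtained the space-width trade-off of Berkholz and Nordstr\"om by a
direct analysis of explicit formulas. The width restriction is used in two
ways: it guarantees a spare cell, and it limits the number of grid lines
that matter for a clause. Since the width costs only a factor $O(w^2)$ in
the space bound, the trade-off extends beyond the range $o(\ell\log n)$.

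It is asked in~\cite{BN16} whether the lower bound can hold for all widths
$o(n)$. Our argument stops at order $\sqrt n$, because it needs more cells
than the width and each pointer takes one variable per cell.

We also do not address the other two questions raised there. The first is
to prove a space bound that exceeds the size of the formula. Our formulas
have at least one clause for each grid vertex, which is more than the space
bound we obtain. The second is to find a corresponding trade-off between
degree and monomial space in polynomial calculus. The interval argument in
Section~\ref{sec:space} makes little use of the form of the proof lines, so
it would be interesting to know whether Lemma~\ref{lem:accept} has an
algebraic counterpart.

\begin{thebibliography}{dRFJNP24}

\bibitem[AD08]{AD08}
A.~Atserias and V.~Dalmau.
A combinatorial characterization of resolution width.
\emph{Journal of Computer and System Sciences}, 74(3):323--334, 2008.

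\bibitem[BBI16]{BBI16}
P.~Beame, C.~Beck, and R.~Impagliazzo.
Time-space trade-offs in resolution: Superpolynomial lower bounds for
superlinear space.
\emph{SIAM Journal on Computing}, 45(4):1612--1645, 2016.

\bibitem[Ben09]{Ben09}
E.~Ben-Sasson.
Size-space tradeoffs for resolution.
\emph{SIAM Journal on Computing}, 38(6):2511--2525, 2009.

\bibitem[BN08]{BN08}
E.~Ben-Sasson and J.~Nordstr\"om.
Short proofs may be spacious: An optimal separation of space and length in
resolution.
In \emph{Proceedings of FOCS}, 2008.

\bibitem[BN16]{BN16}
C.~Berkholz and J.~Nordstr\"om.
Supercritical space-width trade-offs for resolution.
arXiv:1612.07162, 2016. Conference version in \emph{ICALP} 2016; journal
version in \emph{SIAM Journal on Computing}, 2020.

\bibitem[BT26]{BT26}
S.~Buss and N.~Thapen.
A simple supercritical tradeoff between size and height in resolution.
\emph{Information Processing Letters}, 191:106589, 2026. Also ECCC report
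TR24-001.

\bibitem[BW01]{BW01}
E.~Ben-Sasson and A.~Wigderson.
Short proofs are narrow---resolution made simple.
\emph{Journal of the ACM}, 48(2):149--169, 2001.

\bibitem[CS76]{CS76}
S.~A. Cook and R.~Sethi.
Storage requirements for deterministic polynomial time recognizable
languages.
\emph{Journal of Computer and System Sciences}, 13(1):25--37, 1976.

\bibitem[dRFJNP24]{dRFJNP24}
S.~F. de~Rezende, N.~Fleming, D.~A. Janett, J.~Nordstr\"om, and S.~Pang.
Truly supercritical trade-offs for resolution, cutting planes, monotone
circuits, and Weisfeiler--Leman.
arXiv:2411.14267, 2024.

\bibitem[ET01]{ET01}
J.~L. Esteban and J.~Tor\'an.
Space bounds for resolution.
\emph{Information and Computation}, 171(1):84--97, 2001.

\bibitem[FPR22]{FPR22}
N.~Fleming, T.~Pitassi, and R.~Robere.
Extremely deep proofs.
In \emph{Proceedings of ITCS}, 2022.

\bibitem[GMRS24]{GMRS24}
M.~G\"o\"os, G.~Maystre, K.~Risse, and D.~Sokolov.
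Supercritical tradeoffs for monotone circuits.
arXiv:2411.14268, 2024.

\bibitem[Pud00]{Pud00}
P.~Pudl\'ak.
Proofs as games.
\emph{American Mathematical Monthly}, 107(6):541--550, 2000.

\bibitem[Raz16]{Raz16}
A.~A. Razborov.
A new kind of tradeoffs in propositional proof complexity.
\emph{Journal of the ACM}, 63(2), article 16, 2016.

\end{thebibliography}

\end{document}
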